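\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bF}{{\bf f}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of partial regularity for a\\ doubly nonlinear parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hynd's partial regularity theorem for the system $D\psi(\bv_t)=\Delta\bv$, where $\psi$ is uniformly convex. One linear estimate bounds $\bv_t$ in $H^1$ of space and time, so that $\bv_t$ can be blown up on its own using Rellich's theorem. The regularity of $D^2\bv$ is then read off from Poisson's equation. The same estimate shows that the extra hypothesis $D\bv_t\in L^2_{\loc}$ in the original theorem holds for every weak solution.
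\end{abstract}

\section{Introduction}
This note concerns mappings $\bv:U\rightarrow\R^m$ that solve the system of PDE
\begin{equation}\label{PDE}
D\psi(\bv_t)=\Delta\bv
\end{equation}
in $U:=\Omega\times(0,T)$, with $\Omega\subset\R^n$ open and $T>0$. The derivatives $D\bv$, $D^2\bv$ and $\Delta\bv$ are taken in the space variables. Throughout, $\psi\in C^2(\R^m)$ and
\begin{equation}\label{Convex}
\alpha|\xi|^2\le D^2\psi(w)\xi\cdot\xi\le A|\xi|^2,\qquad w,\xi\in\R^m,
\end{equation}
for constants $\alpha,A>0$.

On subsets of $\R^{n+1}$, the symbol $H^1$ denotes the Sobolev space in all $n+1$ variables. A {\it weak solution} is a mapping $\bv\in H^1_{\loc}(U;\R^m)$ that satisfies \eqref{PDE} in the sense of distributions. The weak solutions of \cite{Hynd} have $\bv_t\in L^2(U)$ and $\bv\in L^\infty(0,T;W^{1,2}(\Omega))$, and they solve \eqref{PDE} weakly at almost every time. Integrating in time shows that they are weak solutions in our sense.

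Hynd proved that if a weak solution also satisfies
\begin{equation}\label{Extra}
D\bv_t\in L^2_{\loc}(U),
\end{equation}
then $\bv_t$ and $D^2\bv$ are locally H\"older continuous on an open set of full measure \cite[Theorem 1.2]{Hynd}. He verified \eqref{Extra} for limits of an implicit time scheme and left open whether it always holds. This partial regularity theorem is the result that we reprove. The theorems of \cite{Hynd} on viscosity solutions and large time limits are independent of it and are not discussed here.

For points $X=(x,t)$ and $Y=(y,s)$, let $d(X,Y):=\max\{|x-y|,|t-s|^{1/2}\}$. The balls of this metric and the averaged $L^2$ norm on such a ball $Q$ are written
$$
Q_r(X):=B_r(x)\times(t-r^2,t+r^2),\qquad \|f\|_Q:=\left(\frac{1}{|Q|}\iint_Q|f|^2\right)^{1/2},
$$
and $Q_r:=Q_r(0)$. We obtain Hynd's theorem in the following stronger form.

\begin{thm}\label{Main}
Assume \eqref{Convex} and let $\bv$ be any weak solution of \eqref{PDE}. Then
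$$
S:=\Big\{X\in U:\ \lim_{r\rightarrow0^+}\|\bv_t-a\|_{Q_r(X)}=0\ \text{ for some }a\in\R^m\Big\}
$$
is open and has full Lebesgue measure in $U$. After modification on a null set, $\bv_t$ and $D^2\bv$ are locally H\"older continuous in $S$ with respect to $d$, with every exponent less than $1$. Moreover, $\bv_t\in H^1_{\loc}(U;\R^m)$, so \eqref{Extra} holds.
\end{thm}

The proof in \cite{Hynd} blows up $\bv$ around quadratic polynomials and tracks an excess with three terms, involving $\bv_t$, $D\bv$ and $D^2\bv$. All three must converge strongly along the blow-up, and each needs its own argument. The sequel \cite{HyndTwo} treats more general elliptic operators and bounds the dimension of the singular set. It builds \eqref{Extra} into the definition of a solution and combines a decay lemma with fractional time derivative estimates.

We work instead with $\bu=\bv_t$ alone and compare it only with constants. The time difference quotients of $\bv$ and the blow-ups of $\bu$ both solve linear systems $M\bz_t=\Delta\bz$, with $M$ bounded, measurable and uniformly positive. Solutions of such systems obey an interior $H^1$ estimate. Applied to difference quotients, it gives \eqref{Extra}. Applied to blow-ups, it gives all the compactness we need. The Hessian $D^2\bv$ appears only at the end, once $\Delta\bv$ is known to be H\"older continuous.

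The ingredients have a long history. Decay by blow-up is the method of Giusti and Miranda \cite{GM}, carried over to parabolic systems by Giaquinta and Giusti \cite{GG}. The passage from decay to H\"older continuity follows Campanato \cite{Camp}, in the pointwise form used by Caffarelli \cite{Caff}. Closest to our approach is the work of Trokhimtchouk \cite{Trok} on $\bw_t=\Delta(D\psi^*(\bw))$, where $\psi^*$ is the Legendre transform of $\psi$; this is the system solved by $\bw=D\psi(\bv_t)$. He shows that its energy solutions have $\bw_t\in L^2_{\loc}$, and he applies to it the partial regularity theory of Giaquinta and Struwe \cite{GS}. The two multipliers in Lemma \ref{Energy} below are also used in \cite[Section 2]{HyndOne}. Our point is that they can be combined for a merely measurable $M$. As a result we need no partial regularity theorem, no reverse H\"older inequality, and no compactness theorem other than Rellich's.

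Section \ref{CompSect} contains the linear estimate and its application to $\bv_t$. Section \ref{RegSect} contains the blow-up and the proof of Theorem \ref{Main}.

\section{Compactness}\label{CompSect}
Call a measurable field $M$ of symmetric $m\times m$ matrices {\it admissible} if its eigenvalues lie in $[\alpha,A]$ almost everywhere.

\begin{lem}\label{Energy}
Let $W\subset\subset V$ be open subsets of $\R^{n+1}$. Assume $M$ is admissible and $\bz\in H^1_{\loc}(V;\R^m)\cap L^2(V;\R^m)$ solves $M\bz_t=\Delta\bz$ in the sense of distributions. Then
$$
\|\bz\|_{H^1(W)}\le C\|\bz\|_{L^2(V)},
$$
where $C$ depends only on $\alpha$, $A$, $V$ and $W$.
\end{lem}

\begin{proof}
Fix $\eta\in C^\infty_c(V)$ with $0\le\eta\le1$ and $\eta=1$ on $W$. For any smooth mapping $\bz$, integration by parts gives
\begin{align}
\iint\eta^4\,\bz_t\cdot\Delta\bz&=\iint\left(2\eta^3\eta_t|D\bz|^2-4\eta^3\,\bz_t\cdot(D\bz\,D\eta)\right),\label{IdOne}\\
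\iint\eta^2|D\bz|^2&=\iint\left(\tfrac12\Delta(\eta^2)|\bz|^2-\eta^2\,\bz\cdot\Delta\bz\right).\label{IdTwo}
\end{align}
These identities involve only $\bz$, $\bz_t$, $D\bz$ and $\Delta\bz$. For the mapping in the lemma all four belong to $L^2_{\loc}(V)$, so the identities hold for it by mollification.

Set $P:=\|\eta^2\bz_t\|_{L^2(V)}$, $G:=\|\eta D\bz\|_{L^2(V)}$ and $N:=\|\bz\|_{L^2(V)}$, and substitute $\Delta\bz=M\bz_t$. From \eqref{IdOne} we get $\alpha P^2\le C(G^2+PG)$, and so $P\le CG$. From \eqref{IdTwo} we then get
$$
G^2\le CN^2+ANP\le C(N^2+NG).
$$
Hence $G\le CN$ and $P\le CN$.
\end{proof}

\begin{cor}\label{Velocity}
If $\bv$ is a weak solution of \eqref{PDE}, then $\bu:=\bv_t$ belongs to $H^1_{\loc}(U;\R^m)$ and
\begin{equation}\label{uPDE}
D^2\psi(\bu)\bu_t=\Delta\bu
\end{equation}
in the sense of distributions.
\end{cor}

\begin{proof}
Let $W\subset\subset V\subset\subset U$. For small $h>0$, the quotient $\bz^h(x,t):=(\bv(x,t+h)-\bv(x,t))/h$ belongs to $H^1(V;\R^m)$. Subtracting \eqref{PDE} from its translate in time gives
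$$
M^h\bz^h_t=\Delta\bz^h,\qquad M^h:=\int_0^1D^2\psi(\bv_t+\sigma h\bz^h_t)\,d\sigma,
$$
and $M^h$ is admissible by \eqref{Convex}. Since $\bz^h\rightarrow\bu$ in $L^2(V)$ as $h\rightarrow0^+$, Lemma \ref{Energy} bounds $\bz^h$ in $H^1(W)$. Thus $\bu\in H^1(W;\R^m)$. As $D\psi$ is $C^1$ with bounded derivative, the Sobolev chain rule applies to $D\psi(\bu)$. Differentiating \eqref{PDE} in time now gives \eqref{uPDE}.
\end{proof}

\section{Partial regularity}\label{RegSect}
From now on, $\bv$ is a weak solution and $\bu=\bv_t$. We will use three textbook facts.
\begin{itemize}
\item[(H)] {\it The heat equation} \cite[Section 2.3.3]{Evans}. If $\mu>0$ and $z\in L^2(Q_{1/2})$ is a distributional solution of $\mu z_t=\Delta z$, then $z$ is smooth and
$$
\sup_{Q_{1/4}}\left(|z|+|Dz|+|z_t|\right)\le C(n,\mu)\|z\|_{L^2(Q_{1/2})}.
$$
\item[(P)] {\it Poisson's equation} (\cite[Chapter 4]{GT} and Weyl's lemma). If $0<\beta<1$, $w\in L^2(B_R)$ and the distribution $\Delta w$ belongs to $C^\beta(\overline{B}_R)$, then $w\in C^{2,\beta}(\overline{B}_{R/2})$ and
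$$
\|w\|_{C^{2,\beta}(\overline{B}_{R/2})}\le C(n,\beta,R)\left(\|w\|_{L^2(B_R)}+\|\Delta w\|_{C^\beta(\overline{B}_R)}\right).
$$
\item[(L)] {\it Lebesgue's differentiation theorem} for the metric $d$, for which Lebesgue measure is doubling \cite[Chapters 1--2]{Hein}. If $f\in L^2_{\loc}(U)$, then $\|f-f(X)\|_{Q_r(X)}\rightarrow0$ as $r\rightarrow0^+$ for almost every $X\in U$.
\end{itemize}

We first show that if $\bu$ is close to a constant on a cylinder, then it is closer to a nearby constant on a smaller cylinder.

\begin{lem}\label{Decay}
For each $a\in\R^m$ and $\gamma\in(0,1)$, there are $K\ge1$, $\vartheta\in(0,1/4)$ and $\epsilon>0$ with the following property. If $Q_r(X)\subset U$ and
\begin{equation}\label{Hyp}
|b-a|\le\epsilon,\qquad 0<\lambda\le\epsilon,\qquad\|\bu-b\|_{Q_r(X)}\le\lambda,
\end{equation}
then there is $b'\in\R^m$ such that
\begin{equation}\label{Concl}
|b'-b|\le K\lambda,\qquad\|\bu-b'\|_{Q_{\vartheta r}(X)}\le\vartheta^\gamma\lambda.
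\end{equation}
\end{lem}

\begin{proof}
1. Consider the mappings $\bz$ that satisfy
\begin{equation}\label{Limit}
D^2\psi(a)\bz_t=\Delta\bz\ \text{ in }Q_{1/2},\qquad\iint_{Q_{1/2}}|\bz|^2\le|Q_1|.
\end{equation}
In an orthonormal eigenbasis of $D^2\psi(a)$, this system splits into $m$ heat equations. By (H), there is $K\ge1$ such that $|\bz|+|D\bz|+|\bz_t|\le K$ in $Q_{1/4}$ for all such $\bz$. Fix $\vartheta\in(0,1/4)$ with $K\vartheta<\vartheta^\gamma$. Then \eqref{Limit} implies
\begin{equation}\label{LimitDecay}
|\bz(0)|\le K,\qquad\|\bz-\bz(0)\|_{Q_\vartheta}\le K\vartheta<\vartheta^\gamma.
\end{equation}

2. Suppose no $\epsilon$ works for these $K$ and $\vartheta$. Then there are cylinders $Q_{r_k}(x_k,t_k)\subset U$, vectors $b_k\rightarrow a$ and positive numbers $\lambda_k\rightarrow0$ for which the last inequality in \eqref{Hyp} holds but no $b'$ satisfies \eqref{Concl}. Define
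$$
\bz^k(x,t):=\frac{\bu(x_k+r_kx,\,t_k+r_k^2t)-b_k}{\lambda_k},\qquad(x,t)\in Q_1.
$$
Then $\|\bz^k\|_{Q_1}\le1$. By Corollary \ref{Velocity}, $\bz^k\in H^1_{\loc}(Q_1;\R^m)$ and
$$
M^k\bz^k_t=\Delta\bz^k,\qquad M^k:=D^2\psi(b_k+\lambda_k\bz^k).
$$
By Lemma \ref{Energy} and Rellich's theorem, a subsequence of $\bz^k$ converges to some $\bz$ weakly in $H^1(Q_{1/2})$, strongly in $L^2(Q_{1/2})$ and almost everywhere in $Q_{1/2}$. Along this subsequence, $M^k\rightarrow D^2\psi(a)$ in $L^2(Q_{1/2})$ by dominated convergence. Hence $M^k\bz^k_t\rightarrow D^2\psi(a)\bz_t$ as distributions, and $\bz$ satisfies \eqref{Limit}.

By \eqref{LimitDecay} and strong convergence, $\|\bz^k-\bz(0)\|_{Q_\vartheta}<\vartheta^\gamma$ for some $k$. For this $k$, the vector $b'=b_k+\lambda_k\bz(0)$ satisfies \eqref{Concl}, which is a contradiction.
\end{proof}

\begin{cor}\label{Holder}
Let $X_0\in S$ and $\gamma\in(0,1)$. Then $S$ contains a cylinder $Q_R(X_0)\subset\subset U$ on which $\bu$ agrees almost everywhere with a mapping that is $\gamma$-H\"older continuous with respect to $d$.
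\end{cor}

\begin{proof}
1. Let $a$ be the vector associated with $X_0$ in the definition of $S$. Take $K,\vartheta,\epsilon$ from Lemma \ref{Decay} and set $\lambda:=(1-\vartheta^\gamma)\epsilon/K$. Choose $r>0$ so that $Q_{2r}(X_0)\subset\subset U$ and $\|\bu-a\|_{Q_{2r}(X_0)}\le2^{-(n+2)/2}\lambda$.

Fix $X\in Q_r(X_0)$, so that $\|\bu-a\|_{Q_r(X)}\le\lambda$. Starting from $b_0=a$, repeated use of Lemma \ref{Decay} gives vectors $b_k$ with
$$
\|\bu-b_k\|_{Q_{\vartheta^kr}(X)}\le\vartheta^{k\gamma}\lambda,\qquad|b_{k+1}-b_k|\le K\vartheta^{k\gamma}\lambda,\qquad k\ge0.
$$
The lemma applies at step $k$ because $\vartheta^{k\gamma}\lambda\le\epsilon$ and the earlier steps give $|b_k-a|\le K\lambda/(1-\vartheta^\gamma)=\epsilon$. The $b_k$ converge to a limit $b(X)$, and $|b_k-b(X)|\le\vartheta^{k\gamma}\epsilon$. Given $0<\rho\le r$, choose $k$ with $\vartheta^{k+1}r<\rho\le\vartheta^kr$. Then
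\begin{equation}\label{Pointwise}
\|\bu-b(X)\|_{Q_\rho(X)}\le\vartheta^{-(n+2)/2}\,\vartheta^{k\gamma}(\lambda+\epsilon)\le C\rho^\gamma,
\end{equation}
with $C$ independent of $X$ and $\rho$. In particular $Q_r(X_0)\subset S$, and $b=\bu$ almost everywhere in $Q_r(X_0)$ by (L).

2. Let $R:=r/4$, let $X,Y\in Q_R(X_0)$ be distinct, and put $\rho:=d(X,Y)<r/2$. Since $Q_\rho(Y)\subset Q_{2\rho}(X)$, estimate \eqref{Pointwise} gives
\[
|b(X)-b(Y)|\le 2^{(n+2)/2}\|\bu-b(X)\|_{Q_{2\rho}(X)}+\|\bu-b(Y)\|_{Q_\rho(Y)}\le C\rho^\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
1. The set $S$ has full measure by (L). Corollaries \ref{Velocity} and \ref{Holder} show that it is open and give the assertions about $\bv_t$. It remains to treat $D^2\bv$.

Fix $X_0\in S$ and $0<\beta<\gamma<1$, and write the cylinder of Corollary \ref{Holder} as $B_R\times I$. On it, $\bu$ and $\bF:=D\psi(\bu)$ are bounded and $\gamma$-H\"older continuous with respect to $d$. As $\bv_t=\bu$ is bounded, we may choose the representative of $\bv$ so that
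\begin{equation}\label{Lip}
\|\bv(\cdot,t)-\bv(\cdot,s)\|_{L^2(B_R)}\le C|t-s|,\qquad s,t\in I.
\end{equation}
Then $\Delta\bv(\cdot,t)=\bF(\cdot,t)$ in $B_R$ for {\it every} $t\in I$. Indeed, when tested against a fixed function in $C^\infty_c(B_R)$, the two sides are continuous in $t$ and agree almost everywhere. Applying (P) to each component with exponent $\gamma$, we find
\begin{equation}\label{Space}
|D^2\bv(x,t)-D^2\bv(y,t)|\le C|x-y|^\gamma,\qquad x,y\in B_{R/2},\ t\in I.
\end{equation}

2. Now let $s,t\in I$ and $\delta:=|t-s|^{1/2}$. The Laplacian of $\bv(\cdot,t)-\bv(\cdot,s)$ is $\bg:=\bF(\cdot,t)-\bF(\cdot,s)$, and for $x,y\in B_R$,
$$
|\bg(x)|\le C\delta^\gamma,\qquad|\bg(x)-\bg(y)|\le C\min\{\delta,|x-y|\}^\gamma\le C\delta^{\gamma-\beta}|x-y|^\beta.
$$
As $\delta\le2R$, this gives $\|\bg\|_{C^\beta(\overline{B}_R)}\le C\delta^{\gamma-\beta}$. By \eqref{Lip} and (P) with exponent $\beta$,
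\begin{equation}\label{Time}
|D^2\bv(x,t)-D^2\bv(x,s)|\le C(\delta^2+\delta^{\gamma-\beta})\le C\delta^{\gamma-\beta},\qquad x\in B_{R/2}.
\end{equation}
By \eqref{Space} and \eqref{Time}, the Hessians of the time slices form a $(\gamma-\beta)$-H\"older continuous mapping on $B_{R/2}\times I$ with respect to $d$. By Fubini's theorem, this mapping is the distributional Hessian of $\bv$. Since $\gamma-\beta$ can be any number in $(0,1)$, the proof is complete.
\end{proof}

\end{document}
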